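\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\qed}{{\hfill\rule{4pt}{7pt}}}
\def\pf{\noindent {\it Proof.} }
\numberwithin{equation}{section}

\title{A Short Proof of the $q$-Faulhaber Formula\\ of Guo and Zeng}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $[l]=(1-q^l)/(1-q)$, and consider the sums
$$
S_{m,n}(q)=\sum_{l=1}^{n}\frac{[2l]}{[2]}\,[l]^{m-1}q^{\frac{m+1}{2}(n-l)}.
$$
Guo and Zeng expanded $S_{2m+1,n}(q)$ in powers of $[n][n+1]$, gave a closed
formula for the normalized coefficients, and showed that they lie in
$\mathbb{Z}[q]$. We prove all of this without matrices, determinants or binomial
summation identities. The closed formula comes from the logarithm of a quotient of
two quadratics, and the integrality from putting $q=1$. The same argument proves
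their three companion theorems on even powers and alternating sums.
\end{abstract}

\section{Introduction}
Faulhaber observed in 1631 that sums of odd powers of $1,2,\ldots,n$ are polynomials
in $N=n(n+1)/2$; the history is told by Knuth~\cite{Knuth}. The first cases are
$$
\sum_{l=1}^n l=N,\qquad \sum_{l=1}^n l^3=N^2,\qquad
\sum_{l=1}^n l^5=\frac{4N^3-N^2}{3}.
$$
Put $[l]=[l]_q=(1-q^l)/(1-q)$ and
\begin{equation}\label{eq:S}
S_{m,n}(q)=\sum_{l=1}^{n}\frac{[2l]}{[2]}\,[l]^{m-1}q^{\frac{m+1}{2}(n-l)}.
\end{equation}
Following work of Garrett and Hummel~\cite{GH}, this $q$-analogue was evaluated by
Warnaar~\cite{Warnaar} for $m=3$ and by Schlosser~\cite{Schlosser} for $m\leq5$.
For instance,
$$
S_{3,n}(q)=\frac{([n][n+1])^2}{[2]^2},\qquad
S_{5,n}(q)=\frac{([n][n+1])^3}{[2][3]}-\frac{([n][n+1])^2q^n}{[2]^2[3]}.
$$
Schlosser asked for the general pattern, and Guo and Zeng~\cite{GZ} found it. Our
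aim is a short proof of their main theorem.

\begin{thm}[Guo--Zeng]\label{thm:P}
For $0\leq s\leq m$, let
\begin{align}
P_{m,s}(q)&=\frac{\prod_{j=0}^{s}(1-q^{m+1-j})}{(1-q)^{3s}}
\sum_{k=0}^{s}\frac{(-1)^{s-k}}{1-q^{m+1-k}}
\left[\binom{2m}{k}-\binom{2m}{k-2}\right]\nonumber\\
&\quad\times\sum_{i=0}^{s-k}\frac{m-k+1}{m-s+1}
\binom{m-s+i}{i}\binom{m-k-i}{s-k-i}q^{s-k-i}.\label{eq:P}
\end{align}
Then $P_{m,s}(q)\in\mathbb{Z}[q]$, and for all $n\geq1$,
\begin{equation}\label{eq:Sodd}
S_{2m+1,n}(q)=\sum_{s=0}^{m}(-1)^sP_{m,s}(q)
\frac{(1-q^n)^{m+1-s}(1-q^{n+1})^{m+1-s}q^{sn}}
{(1-q^2)(1-q)^{2m-3s}\prod_{j=0}^{s}(1-q^{m+1-j})}.
\end{equation}
\end{thm}

Our argument also covers Theorems 1.2--1.4 of \cite{GZ}, which treat even powers
and the alternating sums
$$
T_{m,n}(q)=\sum_{l=1}^{n}(-1)^{n-l}[l]^mq^{\frac m2(n-l)}.
$$
We restate them with $q$-integers. Let $q=p^2$, and abbreviate the inner sums of
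\cite{GZ} by
\begin{align*}
\alpha_{d,j}&=\frac dj\sum_{i=0}^{d-j}\binom{j-1+i}{i}\binom{d-1-i}{d-j-i}q^{d-j-i},\\
\beta_{d,j}&=\sum_{i=0}^{d-j}\binom{j+i}{i}
\left[\binom{d-i}{d-j-i}p^{2(d-j-i)}+\binom{d-i-1}{d-j-i-1}p^{2(d-j-i)-1}\right],
\end{align*}
for $1\leq j\leq d$ and $0\leq j\leq d$, respectively. A binomial coefficient with
negative lower index is zero, so $\beta_{d,j}\in\mathbb{Z}[p]$. The sum in the
second line of \eqref{eq:P} is $\alpha_{m+1-k,m+1-s}$.

\begin{thm}[Guo--Zeng]\label{thm:Q}
For $m,n\geq1$,
\begin{equation}\label{eq:Seven}
[2]S_{2m,n}(q)=[2n+1]_p\sum_{s=0}^{m}(-1)^sQ_{m,s}(p)
\frac{([n][n+1])^{m-s}q^{sn}}{\prod_{j=0}^{s}[2m-2j+1]_p},
\end{equation}
where the following coefficients belong to $\mathbb{Z}[p]$:
$$
Q_{m,s}(p)=\frac{\prod_{j=0}^{s}(1-p^{2m-2j+1})}{(1-p)^s(1-p^2)^{2s}}
\sum_{k=0}^{s}\frac{(-1)^{s-k}\beta_{m-k,m-s}}{1-p^{2m-2k+1}}
\left[\binom{2m-1}{k}-\binom{2m-1}{k-2}\right].
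$$
\end{thm}

\begin{thm}[Guo--Zeng]\label{thm:G}
For $m,n\geq1$,
\begin{equation}\label{eq:Teven}
T_{2m,n}(q)=\sum_{s=0}^{m-1}(-1)^sG_{m,s}(q)
\frac{([n][n+1])^{m-s}q^{sn}}{\prod_{j=0}^{s}(1+q^{m-j})},
\end{equation}
where the following coefficients belong to $\mathbb{Z}[q]$:
$$
G_{m,s}(q)=\frac{\prod_{j=0}^{s}(1+q^{m-j})}{(1-q)^{2s}}
\sum_{k=0}^{s}\frac{(-1)^{s-k}\alpha_{m-k,m-s}}{1+q^{m-k}}\binom{2m}{k}.
$$
\end{thm}

\begin{thm}[Guo--Zeng]\label{thm:H}
For $m,n\geq1$,
\begin{align}
T_{2m-1,n}(q)&=\frac{(-1)^{m+n}H_{m,m-1}(p)\,p^{(2m-1)n}}
{(1+p)^m\prod_{j=0}^{m-1}(1+p^{2m-2j-1})}\nonumber\\
&\quad+[2n+1]_p\sum_{s=0}^{m-1}(-1)^s
\frac{H_{m,s}(p)([n][n+1])^{m-1-s}q^{sn}}
{(1+p)^{s+1}\prod_{j=0}^{s}(1+p^{2m-2j-1})},\label{eq:Todd}
\end{align}
where the following coefficients belong to $\mathbb{Z}[p]$:
$$
H_{m,s}(p)=\frac{\prod_{j=0}^{s}(1+p^{2m-2j-1})}{(1+p)^s(1-p)^{2s}}
\sum_{k=0}^{s}\frac{(-1)^{s-k}\beta_{m-1-k,m-1-s}}{1+p^{2m-2k-1}}\binom{2m-1}{k}.
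$$
\end{thm}

We know of two earlier approaches to Theorem~\ref{thm:P}. Guo and Zeng~\cite{GZ}
first reduce \eqref{eq:S} to geometric sums. They reach \eqref{eq:P} through a
double-sum identity in two variables and two successive corollaries of it. For the
integrality they invert a matrix of Vandermonde type explicitly and count the
factors $1-q$ in the solution of a linear system.

The second approach, modelled on Gessel and Viennot~\cite{GV}, is due to
Rubey~\cite{Rubey} and was shortened by Guo, Rubey and Zeng~\cite{GRZ}. Using a
bivariate generating function and partial fractions, the latter authors expand the
differences of the powers of $[l][l+1]/q^l$. They then telescope, invert a
triangular matrix, and obtain $P_{m,s}(q)$ as a determinant. This reproves the
existence of an expansion \eqref{eq:Sodd} with coefficients in $\mathbb{Z}[q]$, but
the closed formula \eqref{eq:P} is not derived there.

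We keep the reduction to geometric sums from \cite{GZ} and replace the rest by two
observations of a few lines each. First, a single logarithm gives the expansion and
the closed formula together. Second, a pole of $P_{m,s}(q)$ at $q=1$ would give a
linear relation among the powers of $n(n+1)$. No linear system has to be solved,
and no finite sum other than a geometric one has to be evaluated.

These observations are the lemmas of Section~\ref{sec:lem}, and
Theorem~\ref{thm:P} is deduced from them in Section~\ref{sec:main}. The companion
theorems are proved in Section~\ref{sec:comp}, and an extension is noted in
Section~\ref{sec:rem}.

\section{Two Preliminary Lemmas}\label{sec:lem}
For integers $n\geq0$ and $d\geq1$, put
$$
W_d=q^{-dn}+q^{d(n+1)}-1-q^d,\qquad w=W_1=q^{-n}(1-q^n)(1-q^{n+1}).
$$
We write $\langle t^d\rangle f$ for the coefficient of $t^d$ in a formal power
series $f$.

\begin{lem}\label{lem:log}
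We have $W_d=\sum_{j=1}^{d}\alpha_{d,j}w^j$ and $\alpha_{d,j}\in\mathbb{Z}[q]$.
\end{lem}
\pf Let $u=t/((1-t)(1-qt))\in\mathbb{Z}[q][[t]]$. Then
\begin{equation}\label{eq:key}
\frac{(1-q^{-n}t)(1-q^{n+1}t)}{(1-t)(1-qt)}=1-wu,
\end{equation}
because the denominator minus the numerator is $wt$. Taking logarithms gives
$$
\sum_{d\geq1}W_d\frac{t^d}{d}=\sum_{j\geq1}w^j\frac{u^j}{j},
\qquad\text{so}\qquad
W_d=\sum_{j=1}^{d}w^j\,\frac dj\langle t^d\rangle u^j.
$$
Multiplying the binomial series for $(1-t)^{-j}$ and $(1-qt)^{-j}$ shows that
$\frac dj\langle t^d\rangle u^j=\alpha_{d,j}$. This coefficient also equals
$\langle t^{d-1}\rangle\bigl(u^{j-1}\frac{\partial u}{\partial t}\bigr)$, which is
in $\mathbb{Z}[q]$. \qed

\medskip
A rational function is called \emph{regular} at a point if it has no pole there.

\begin{lem}\label{lem:pole}
Let $f_0,\ldots,f_M\in\mathbb{Q}(z)$ and $z_0\in\mathbb{Q}$. Suppose that, for every
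$n\geq1$, the rational functions $b_{0,n},\ldots,b_{M,n}\in\mathbb{Q}(z)$ and
$\sum_sf_sb_{s,n}$ are regular at $z_0$. If the $M+1$ sequences
$(b_{s,n}(z_0))_{n\geq1}$ are linearly independent over $\mathbb{Q}$, then every
$f_s$ is regular at $z_0$.
\end{lem}
\pf Otherwise, let $e\geq1$ be the highest order of a pole at $z_0$ among the $f_s$.
Multiply $\sum_sf_sb_{s,n}$ by $(z-z_0)^e$ and put $z=z_0$. This gives
$\sum_s\lambda_sb_{s,n}(z_0)=0$ for all $n$, where the numbers
$\lambda_s=\bigl((z-z_0)^ef_s\bigr)|_{z=z_0}$ are not all zero, a contradiction.
\qed

\medskip
\noindent{\it Remark.} The identity in Lemma~\ref{lem:log} is a form of
\cite[Corollary~2.6]{GZ}. Taking logarithms is the classical way to derive the
Girard--Waring formula for power sums; see Gould~\cite{Gould} for that formula. The
factorization of a similar quadratic, $(1-z)(1-qz)-xz^2$, is used in
\cite[Lemma~2.1]{GRZ}. The idea of controlling the pole at $q=1$ by letting $n$
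vary comes from \cite[Theorem~3.1]{GZ}. Lemma~\ref{lem:pole} shows that linear
independence is all it requires.

\section{Proof of Theorem \ref{thm:P}}\label{sec:main}
Write
$$
(1-x^2)(1-x)^{2m}=\sum_{k=0}^{2m+2}c_kx^k,\qquad
c_k=(-1)^k\left[\binom{2m}{k}-\binom{2m}{k-2}\right].
$$
Since $c_{2m+2-k}=-c_k$, we have
$$
(1-x^2)(1-x)^{2m}x^{-m-1}=\sum_{k=0}^{m}c_k\bigl(x^{-(m+1-k)}-x^{m+1-k}\bigr).
$$
Put $x=q^l$ and sum over $1\leq l\leq n$. The geometric sum
$\sum_{l=1}^n(q^{-dl}-q^{dl})$ equals $W_d/(1-q^d)$, so Lemma~\ref{lem:log} gives
\begin{equation}\label{eq:main}
\frac{(1-q^2)(1-q)^{2m}}{q^{(m+1)n}}\,S_{2m+1,n}(q)
=\sum_{k=0}^{m}\frac{c_kW_{m+1-k}}{1-q^{m+1-k}}
=\sum_{s=0}^{m}A_sw^{m+1-s},
\end{equation}
where
\begin{equation}\label{eq:A}
A_s=\sum_{k=0}^{s}\frac{c_k\,\alpha_{m+1-k,m+1-s}}{1-q^{m+1-k}}
=\frac{(-1)^s(1-q)^{3s}P_{m,s}(q)}{\prod_{j=0}^{s}(1-q^{m+1-j})}.
\end{equation}
The last equality is just the definition \eqref{eq:P}. Thus \eqref{eq:main} is
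\eqref{eq:Sodd}.

By \eqref{eq:A} and Lemma~\ref{lem:log}, $(1-q)^{3s}P_{m,s}(q)\in\mathbb{Z}[q]$. In
terms of $q$-integers, \eqref{eq:Sodd} reads
\begin{equation}\label{eq:norm}
\sum_{l=1}^{n}[2l][l]^{2m}q^{(m+1)(n-l)}
=\sum_{s=0}^{m}P_{m,s}(q)\,
\frac{(-1)^s([n][n+1])^{m+1-s}q^{sn}}{[m+1][m]\cdots[m+1-s]}.
\end{equation}
The left side is a polynomial in $q$. At $q=1$ the fractions on the right become
nonzero constant multiples of the sequences $(n(n+1))^{m+1-s}$, which are linearly
independent. By Lemma~\ref{lem:pole}, $P_{m,s}(q)$ is regular at $q=1$, and is
therefore a polynomial. Its coefficients are integers because $(1-q)^{3s}$ is monic
up to sign. \qed

\medskip
\noindent{\it Example.} For $m=2$ we have $(c_0,c_1,c_2)=(1,-4,5)$, so
$A_0=1/(1-q^3)$ and
$$
A_1=\frac{3(1+q)}{1-q^3}-\frac{4}{1-q^2}=\frac{-(1-q)^3}{(1-q^3)(1-q^2)},\qquad
A_2=\frac{3-8+5}{1-q}=0.
$$
Hence $P_{2,0}=P_{2,1}=1$ and $P_{2,2}=0$, which is Schlosser's formula for
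$S_{5,n}(q)$.

\section{Proof of Theorems \ref{thm:Q}--\ref{thm:H}}\label{sec:comp}
Here we need three more geometric sums:
\begin{align}
\sum_{l=1}^{n}(y^{-l}+y^l)&=\frac{y^{-n}-y^{n+1}}{1-y}-1,\label{eq:g1}\\
\sum_{l=1}^{n}(-1)^{n-l}(y^{-l}+y^l-2)&=\frac{y^{-n}+y^{n+1}-1-y}{1+y},\label{eq:g2}\\
\sum_{l=1}^{n}(-1)^{n-l}(y^{-l}-y^l)&=\frac{y^{-n}-y^{n+1}-(-1)^n(1-y)}{1+y}.
\label{eq:g3}
\end{align}
To handle odd powers of $p$, put $V_d=p^{-(2d+1)n}-p^{(2d+1)(n+1)}$. We shall pass
to $q$-integers by means of
$$
w=(1-q)^2q^{-n}[n][n+1],\qquad V_0=(1-p)p^{-n}[2n+1]_p.
$$

\begin{lem}\label{lem:geo}
For $d,n\geq0$, we have $V_d=V_0\sum_{j=0}^{d}\beta_{d,j}w^j$.
\end{lem}
\pf Sum two geometric series and use the reciprocal of \eqref{eq:key}:
$$
\sum_{d\geq0}V_dt^d=\frac{V_0(1+pt)}{(1-q^{-n}t)(1-q^{n+1}t)}
=V_0\sum_{j\geq0}\frac{w^jt^j}{(1-t)^{j+1}}\cdot\frac{1+pt}{(1-qt)^{j+1}}.
$$
Now extract the coefficient of $t^d$ with the binomial series. \qed

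\medskip
\noindent{\it Proof of Theorem \ref{thm:Q}.}
Let $c_k$ now be the coefficient of $x^k$ in $(1-x^2)(1-x)^{2m-1}$. Then
$c_{2m+1-k}=c_k$, and $x=1$ gives $c_0+\cdots+c_m=0$. Put $x=q^l$, multiply by
$p^{-(2m+1)l}$, pair the terms $k$ and $2m+1-k$, and apply \eqref{eq:g1} with
$y=p^{2m-2k+1}$. The terms $-1$ cancel, and Lemma~\ref{lem:geo} yields
\begin{align*}
\frac{(1-q^2)(1-q)^{2m-1}}{p^{(2m+1)n}}\,S_{2m,n}(q)
&=\sum_{k=0}^{m}\frac{c_kV_{m-k}}{1-p^{2m-2k+1}}\\
&=V_0\sum_{s=0}^{m}w^{m-s}\sum_{k=0}^{s}\frac{c_k\,\beta_{m-k,m-s}}{1-p^{2m-2k+1}}.
\end{align*}
By the definition of $Q_{m,s}(p)$, this is \eqref{eq:Seven}.

The definition also shows that $(1-p)^s(1-p^2)^{2s}Q_{m,s}(p)\in\mathbb{Z}[p]$. The
left side of \eqref{eq:Seven} is a polynomial in $p$, and $[2i+1]_p$ equals $2i+1$
at $p=1$ and $1$ at $p=-1$. Up to nonzero constants, the multipliers of the
$Q_{m,s}(p)$ at these two points are therefore $(2n+1)(n(n+1))^{m-s}$ and
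$(n(n+1))^{m-s}$, respectively. Lemma~\ref{lem:pole} excludes a pole at either
point, so $Q_{m,s}(p)\in\mathbb{Z}[p]$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{thm:G}.}
Take $c_k=(-1)^k\binom{2m}{k}$. Since $c_{2m-k}=c_k$ and $c_0+\cdots+c_{2m}=0$,
$$
(1-x)^{2m}x^{-m}=\sum_{k=0}^{m-1}c_k\bigl(x^{-(m-k)}+x^{m-k}-2\bigr).
$$
By \eqref{eq:g2} with $y=q^{m-k}$ and Lemma~\ref{lem:log},
$$
\frac{(1-q)^{2m}}{q^{mn}}\,T_{2m,n}(q)
=\sum_{k=0}^{m-1}\frac{c_kW_{m-k}}{1+q^{m-k}}
=\sum_{s=0}^{m-1}w^{m-s}\sum_{k=0}^{s}\frac{c_k\,\alpha_{m-k,m-s}}{1+q^{m-k}},
$$
which is \eqref{eq:Teven}. Both $T_{2m,n}(q)$ and $(1-q)^{2s}G_{m,s}(q)$ lie in
$\mathbb{Z}[q]$. At $q=1$ the multipliers in \eqref{eq:Teven} are nonzero constants
times $(n(n+1))^{m-s}$, so Lemma~\ref{lem:pole} gives
$G_{m,s}(q)\in\mathbb{Z}[q]$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{thm:H}.}
Take $c_k=(-1)^k\binom{2m-1}{k}$, so that $c_{2m-1-k}=-c_k$. Pairing terms and using
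\eqref{eq:g3} with $y=p^{2m-2k-1}$, we find
$$
\frac{(1-q)^{2m-1}}{p^{(2m-1)n}}\,T_{2m-1,n}(q)=F(n)-(-1)^nF(0),
$$
where, by Lemma~\ref{lem:geo},
$$
F(n)=\sum_{k=0}^{m-1}\frac{c_kV_{m-1-k}}{1+p^{2m-2k-1}}
=V_0\sum_{s=0}^{m-1}w^{m-1-s}\sum_{k=0}^{s}
\frac{c_k\,\beta_{m-1-k,m-1-s}}{1+p^{2m-2k-1}}.
$$
At $n=0$ we have $w=0$ and $V_0=1-p$, so only $s=m-1$ contributes to $F(0)$. This
proves \eqref{eq:Todd}.

In the definition of $H_{m,s}(p)$, the denominator $1+p^{2m-2k-1}$ cancels one factor
of the product. The other $s$ factors are each divisible by $1+p$, so
$(1-p)^{2s}H_{m,s}(p)\in\mathbb{Z}[p]$. The left side of \eqref{eq:Todd} is a
polynomial in $p$. Up to nonzero constants, the multipliers of the $H_{m,s}(p)$ at
$p=1$ are $(2n+1)(n(n+1))^{m-1-s}$ for $s<m-1$, and $2n+1-(-1)^n$ for $s=m-1$. These
sequences have distinct orders of growth, so Lemma~\ref{lem:pole} applies and
$H_{m,s}(p)\in\mathbb{Z}[p]$. \qed

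\section{Further Remarks}\label{sec:rem}
Section~\ref{sec:main} uses very little about the summand. For $0\leq r\leq m$, the
coefficients $c_k$ of $(1-x^{2r+2})(1-x)^{2m-2r}$ are again integers with
$c_{2m+2-k}=-c_k$. Define $A_s$ by the sum in \eqref{eq:A} with these $c_k$, and put
$$
P_{m,s,r}(q)=(-1)^s(1-q)^{2r-3s}A_s\prod_{j=0}^{s}(1-q^{m+1-j}).
$$
The same steps show that $\sum_{l=1}^{n}[(2r+2)l][l]^{2m-2r}q^{(m+1)(n-l)}$ equals
the right side of \eqref{eq:norm} with $P_{m,s,r}(q)$ in place of $P_{m,s}(q)$, and
that $P_{m,s,r}(q)\in\mathbb{Z}[q]$. This is \cite[Theorem~5.1]{GZ}.

Guo, Rubey and Zeng~\cite{GRZ} proved in addition that $P_{m,s}$, $Q_{m,s}$,
$G_{m,s}$ and $H_{m,s}$ have nonnegative coefficients, by interpreting their
determinants through lattice paths. That property is not part of
Theorems~\ref{thm:P}--\ref{thm:H}, and our argument does not give it.

\end{document}
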